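\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{url}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=cyan]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fh}{\mathfrak{h}}
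\newcommand{\sL}{\mathsf{L}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ch}{ch}

\title[Rational connectedness and the Franchetta conjecture]
{Rational connectedness and the generalized Franchetta conjecture for Hilbert schemes of K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lu proved O'Grady's generalized Franchetta conjecture whenever the universal K3 surface is rationally connected. We extend this theorem to the universal Hilbert scheme of $n$ points: in codimension two for every genus, and in all codimensions for $3\le g\le 10$ and $g=12$. In these nine genera we obtain the Franchetta property unconditionally, for Hilbert schemes and for moduli spaces of sheaves, in an explicit range. For quartic surfaces the range is $n\le 34$, where $n\le 5$ was known.
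\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Varieties are complex unless another base field is named. Chow groups and (co)homology have rational coefficients. On a projective K3 surface $S$, all points lying on rational curves have the same class $o_S\in\CH^2(S)$. Beauville and Voisin \cite{BV} showed that products of divisors and $c_2(S)$ are multiples of this class.

For $g\ge3$, let $\cF_g'$ be the moduli space of primitively polarized K3 surfaces of genus $g$ without nontrivial automorphisms, and let $\pi:\cS_g'\to\cF_g'$ be the universal surface. We write $\cS_g^{[n]}$ for the relative Hilbert scheme of $n$ points and $\cS_g^n$ for the $n$-th fibre power. Following \cite{FLV1,FLV2}, a smooth projective family has the \emph{Franchetta property} if every cycle on the total space that is homologically trivial on the fibres is rationally trivial on every fibre. By specialization, this means that the cycle class map is injective on the Chow groups of the generic fibre.

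\begin{conj}[Generalized Franchetta conjecture]\label{conj}
For $g\ge3$ and $n\ge1$, the family $\cS_g^{[n]}\to\cF_g'$ has the Franchetta property.
\end{conj}

For $n=1$ this is O'Grady's conjecture \cite[Section 5]{OG}: every class in $\CH^2(\cS_g')$ restricts to a multiple of $o_S$ on each fibre $S$. The extension to Hilbert schemes and powers originates with Fu--Laterveer--Vial \cite{FLV1,FLV2}; see also \cite[Conjecture 4.1]{MSY}.

The case $n=1$ was proved by Pavic--Shen--Yin \cite{PSY} for $g\le10$ and $g=12,13,16,18,20$, by Fu--Laterveer \cite{FL} for $g=14$, and by Lu \cite{Lu11} for $g=11$. Lu \cite[Theorem 1.2]{Lu} then proved it whenever $\cS_g'$ is rationally connected, which added $g=22$. The genera $21$ and $15$ followed in \cite{Meng,Quiver}. For $n\ge2$, Fu--Laterveer--Vial \cite{FLV1,FLV2} treated the cases in the last row of Table \ref{tab:range}.

Our main result extends Lu's theorem, which is its case $n=1$.

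\begin{theorem}\label{thm:main}
Let $g\ge3$ and $n\ge1$, and assume that $\cS_g^{[n]}$ is rationally connected.
\begin{enumerate}
\item The family $\cS_g^{[n]}\to\cF_g'$ has the Franchetta property in codimension at most two.
\item If $g\le10$ or $g=12$, it has the Franchetta property in every codimension.
\end{enumerate}
\end{theorem}

Part (1) is a short adaptation of Lu's argument. That argument rests on a decomposition of the diagonal, which gives no control beyond codimension two. Part (2) is proved by a different method, as a consequence of the following unconditional result.

\begin{theorem}\label{thm:range}
Let $3\le g\le10$ or $g=12$, and let $n_g$ and $p_g$ be as in Table \ref{tab:range}. Then $\cS_g^{[n]}\to\cF_g'$ has the Franchetta property for $n\le n_g$, and $\cS_g^p\to\cF_g'$ has it for $p\le p_g$.
\end{theorem}

\begin{table}[ht]
\begin{tabular}{c|ccccccccc}
$g$&3&4&5&6&7&8&9&10&12\\ \hline
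$n_g$&34&29&20&22&15&14&13&13&13\\
$p_g$&12&12&8&10&7&5&5&6&7\\ \hline
bound on $n$ and $p$ in \cite{FLV1,FLV2}&5&3&3&2&2&2&2&2&2
\end{tabular}
\medskip
\caption{The range of Theorem \ref{thm:range}.}\label{tab:range}
\end{table}

The proof also applies to moduli spaces of sheaves.

\begin{corollary}\label{cor:sheaves}
Let $3\le g\le10$ or $g=12$. Let $v$ be a primitive Mukai vector of positive rank on the generic K3 surface of genus $g$, with $0\le v^2\le 2n_g-2$. The relative moduli space of stable sheaves with Mukai vector $v$ has the Franchetta property over the open subset of $\cF_g'$ where it is smooth and projective.
\end{corollary}

\begin{remark}
By Ma \cite{Ma}, $\cS_g^{n_g+1}$ has positive geometric genus. This is why Theorem \ref{thm:range} covers every rationally connected $\cS_g^{[n]}$ in these genera. For $g=3,4,6,12$, Ma also shows that $\cS_g^{n_g}$ is rationally connected, so there $n\le n_g$ is exactly the rationally connected range. We obtain no new genus for $n=1$, and we do not know whether Theorem \ref{thm:main}(2) holds in all genera.
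\end{remark}

As in \cite{PSY,FLV1}, the starting point is that the K3 surfaces through a configuration of points form a linear system. The difficulty lies in the configurations that impose dependent conditions on this system. We do not compute the Chow groups of their locus. Instead we show that such configurations lie low in O'Grady's filtration, so that their contribution, once symmetrized, comes from smaller powers of the surface. For $g=5,7,8,9,10$ the linear system is too small to reach $n_g$. We gain the remaining points by varying a Fano threefold through the surface and using the lines on it.

Section \ref{sec:powers} treats the dependent configurations. Section \ref{sec:fano} describes the cycles on powers of the Fano threefolds, which may be singular. Section \ref{sec:vanishing} combines the two, and Section \ref{sec:proof} deduces the results above.

\section{A result on powers of a K3 surface}\label{sec:powers}

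The goal of this section is Proposition \ref{prop:dependent}.

\textbf{Convention.} The field $K$ is finitely generated over $\CC$, and $\Omega$ denotes an algebraic closure of a finitely generated extension of $K$. Since $\Omega\cong\CC$, theorems on complex varieties apply over $\Omega$. Chow groups with rational coefficients inject under field extensions.

Let $S$ be a K3 surface over $K$ with $\Pic(S_{\overline K})=\ZZ L$, where $L$ is ample, and put $o=o_S$. The class
\[
\tau=\Delta_S-o\times S-S\times o-\tfrac1{(L^2)}\,L\times L\in\CH^2(S\times S)
\]
is a symmetric projector killing $1$, $L$ and $o$. It defines the motive $\ft=(S,\tau)$, whose cohomology is the primitive part of $H^2$, of dimension $21$. The formulas of \cite{BV} for $\Delta_*L$ and for the small diagonal give
\begin{equation}\label{eq:BV}
L_1\cdot\tau=0\ \text{ on }S^2,\qquad \tau_{12}\cdot\tau_{13}=o_1\cdot\tau_{23}\ \text{ on }S^3,
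\end{equation}
where subscripts denote pull-back from the indicated factors.

For a $K$-scheme $Y$ of finite type, let $\CH(Y,\ft^s)$ be the image of $\tau^{\otimes s}$ acting on $\CH_*(Y\times S^s)$. We omit $Y$ when it is a point. Call a class in $\CH(Y,\ft^s)$ \emph{reducible} if it is a sum of exterior products $\gamma\times\tau_{ab}$, where $a\ne b$ and $\gamma\in\CH(Y,\ft^{s-2})$ occupies the remaining factors. For $s=1$, only zero is reducible. We write $\eps_m$ for the average over the permutations of the last $m$ factors of a product.

Let $T$ be an irreducible smooth projective $K$-variety. For $z_1,\dots,z_s\in\CH(T,\ft)$, let $z_1\otimes\dots\otimes z_s\in\CH(T,\ft^s)$ be the product of their pull-backs to $T\times S^s$. For a morphism $x:T\to S$, put $z(x)=(x\times\mathrm{id})^*\tau$. By \eqref{eq:BV},
\begin{equation}\label{eq:repeat}
z_1\otimes\dots\otimes z_s\text{ is reducible if }z_a=z_b=z(x)\text{ for some }a\neq b.
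\end{equation}

\begin{lemma}\label{lem:generic}
A class of codimension two in $\CH(T,\ft)$ is determined by its restriction to the geometric generic fibre of $T\times S\to T$. The class $z(x)$ restricts to $x-o$.
\end{lemma}

\begin{proof}
A class with zero restriction is a sum of push-forwards of divisors on products $D\times S$, with $D$ smooth, projective and irreducible. We have $\CH^1(D\times S)=\CH^1(D)\oplus\QQ L$, and $\tau$ kills both summands. The last assertion follows from the definition of $\tau$.
\end{proof}

Fix a line bundle $M$ on $S$ of class $\iota L$, with $\iota\ge1$, and set
\[
N=h^0(S,M)=\tfrac12(M^2)+2,\qquad
\kappa=\begin{cases}(\iota-1)(L^2)&\text{if }\iota\ge2,\\ \infty&\text{if }\iota=1.\end{cases}
\]

\begin{lemma}\label{lem:circuit}
Let $Z\subset S_\Omega$ be a finite set that fails to impose independent conditions on $H^0(M)$, and is minimal with this property. Let $0\le k<\kappa$ and $|Z|+k\le N$. Then there are an integer $l$ with $0\le l<|Z|-k$ and points $p_1,\dots,p_l$ such that
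\[
\sum_{x\in Z}(x-o)=\sum_{i=1}^l(p_i-o)\quad\text{in }\CH_0(S_\Omega).
\]
\end{lemma}

\begin{proof}
By minimality, $Z$ has the Cayley--Bacharach property for $|M|$. The Serre construction \cite[Theorem 5.1.1]{HL} gives a vector bundle $E$ with
\[
0\to\cO\to E\to I_Z\otimes M\to0,\qquad c_2(E)=[Z].
\]
Its Mukai vector is $v=(2,M,N-|Z|)$.

Suppose that $E$ is simple. Voisin \cite{Voi} proved that the second Chern class of a simple vector bundle is, modulo $o$, an effective cycle of degree $v^2/2+1$. Here $v^2/2+1=2|Z|-N-1<|Z|-k$, as required.

Otherwise $E$ has an endomorphism of rank one. The first Chern classes of its kernel and image add up to $\iota L$. Saturating the one of larger degree, we get
\[
0\to\cO(bL)\to E\to I_{Z'}((\iota-b)L)\to0
\]
with $2b\ge\iota$ and $Z'$ finite. As $b\ge1$, the map $\cO(bL)\to I_Z\otimes M$ is nonzero, so $b\le\iota-1$. Now $[Z]\equiv[Z']$ modulo $o$, and $Z'$ has length
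\[
|Z|-b(\iota-b)(L^2)\le|Z|-\kappa<|Z|-k.\qedhere
\]
\end{proof}

The external powers of a zero-cycle $\sum_{i=1}^l(p_i-o)$ vanish beyond the $l$-th; compare \cite{BFMS}. Lemma \ref{lem:generic} lets us use this idea in families. From now on, $s$, $k$ and $m$ are integers with
\begin{equation}\label{eq:range}
s=k+m,\qquad m\ge1,\qquad 0\le k<\kappa,\qquad m+2k\le N.
\end{equation}
Let $W\subset S^s$ be the closed set where $H^0(S,M)\to\bigoplus_iM|_{x_i}$ is not surjective. It contains the diagonals.

\begin{proposition}\label{prop:dependent}
Assume \eqref{eq:range}, and let $Y$ be projective over $K$. If $\beta\in\CH_*(Y\times S^s)$ is supported on $Y\times W$, then $\eps_m\tau^{\otimes s}\beta$ is reducible.
\end{proposition}

\begin{proof}
We may assume that $\beta$ is the image of $[T]$ under a morphism $(f,x_1,\dots,x_s):T\to Y\times W$, with $T$ irreducible, smooth and projective. Then $\tau^{\otimes s}\beta$ is the push-forward by $f$ of
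\[
\xi=z(x_1)\otimes\dots\otimes z(x_s).
\]
So it suffices to show that $\eps_m\xi$ is reducible, possibly after replacing $T$ by an alteration. If two of the $x_i$ coincide, we apply \eqref{eq:repeat}.

Otherwise, choose a minimal set of indices $I$ such that the points $x_i$, $i\in I$, are dependent at the geometric generic point of $T$. We have $|I|+k\le m+2k\le N$. By Lemmas \ref{lem:circuit} and \ref{lem:generic}, after an alteration there are morphisms $p_1,\dots,p_l:T\to S$, with $l<|I|-k$, such that
\[
z:=\sum_{i\in I}z(x_i)=\sum_{i=1}^lz(p_i)\quad\text{in }\CH(T,\ft).
\]
Let $J=I\cap\{k+1,\dots,s\}$, so that $|J|>l$. Let $\xi'$ be obtained from $\xi$ by putting $z$ in every position belonging to $J$.

Expand $\xi'$ with the second expression for $z$. Every term repeats some $z(p_i)$, so $\xi'$ is reducible. Now expand it with the first expression. Every term repeats some $z(x_i)$, except those obtained from $\xi$ by permuting the positions in $J$. Hence the sum of these permutations of $\xi$ is reducible. Applying $\eps_m$, we see that $|J|!\,\eps_m\xi$ is reducible.
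\end{proof}

We will also need to cancel factors of $\tau$. For a symmetric class $\beta\in\CH(Y,\ft^d)$, put $\sL\beta=\eps_{d+2}(\beta\times\tau)$.

\begin{lemma}\label{lem:cancel}
The operator $\sL$ is injective on symmetric classes.
\end{lemma}

\begin{proof}
Let $\sD\beta$ be $d(d-1)$ times the class obtained by restricting $\beta$ to the diagonal of the last two factors and pushing forward to $Y\times S^{d-2}$. In $\sD\sL\beta$, the two contracted factors both belong to $\tau$, or exactly one does, or neither does. Since $\deg(\Delta_S\cdot\tau)=21$, counting these cases gives
\[
\sD\sL\beta=(42+4d)\beta+\sL\sD\beta.
\]
Suppose that $\sL\beta=0$ and $\beta\neq0$. By induction,
\[
\sL\sD^i\beta=-c_i\,\sD^{i-1}\beta,\qquad c_i=\sum_{l=0}^{i-1}\bigl(42+4(d-2l)\bigr).
\]
Take the least $i$ with $\sD^i\beta=0$. Then $d\ge2(i-1)$, so $c_i>0$, a contradiction.
\end{proof}

\section{A result on Fano threefolds}\label{sec:fano}

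In this section and the next, $3\le g\le10$ or $g=12$. We use the classical models and Mukai's models \cite{Muk1,Muk2}, listed in Table \ref{tab:models}.

\begin{table}[ht]
\footnotesize
\begin{tabular}{c|ccccccccc}
$g$&3&4&5&6&7&8&9&10&12\\ \hline
$G$&$\PP^3$&$Q^3$&$\PP^5$&$V_5$&$\mathrm{OG}(5,10)$&$\Gr(2,6)$&$\mathrm{LG}(3,6)$&$G_2^{\mathrm{ad}}$&$V_{22}$\\
$\iota$&4&3&2&2&1&1&1&1&1\\
$e$&0&0&2&0&7&5&3&2&0\\
$N$&34&29&18&22&8&9&10&11&13\\
$\kappa$&12&12&8&10&$\infty$&$\infty$&$\infty$&$\infty$&$\infty$
\end{tabular}
\medskip
\caption{The models. In each column, $n_g=N+e$.}\label{tab:models}
\end{table}

Here $V_5$ is the quintic del Pezzo threefold, $\mathrm{OG}(5,10)$ is the spinor tenfold, and $G_2^{\mathrm{ad}}$ is the adjoint fivefold of $G_2$. The variety $G$ is defined over a field $F$. We take $F=\CC$ unless $g=12$. In that case $G$ is the generic prime Fano threefold of genus $12$, over the function field $F$ of its parameter space.

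Put $M=\cO_G(\iota)$, $h=c_1(M)$ and $\Gamma=H^0(G,M)$. Then
\[
\dim G=e+3,\qquad -K_G=(e+1)h,\qquad \dim\Gamma=N+e+1.
\]
The zero locus of $e$ general sections of $M$ is a Fano threefold with $b_2=1$ and $b_3=2e$. The zero locus of $e+1$ general sections is a general K3 surface of genus $g$.

Let $K$ be the function field of $\Gr(e+1,\Gamma)$, let $A\subset\Gamma_K$ be the generic subspace, and let $S\subset G_K$ be its zero locus. Then $S$ has geometric Picard number one and $H^0(S,M)=\Gamma_K/A$, so Section \ref{sec:powers} applies.

Let $U\subset\Gr(e,\Gamma)$ be the open set of subspaces $A'$ whose zero locus has dimension three. Let $\cV\to U$ be the flat family of these zero loci, and $\cV^p$ its fibre powers. The hyperplanes $A'\subset A$ form a projective space $\PP\cong\PP^e_K$, with hyperplane class $\zeta=c_1(A/A')$. It is the generic fibre of the flag variety $\{A'\subset A\}$ over $\Gr(e+1,\Gamma)$. Thus there is a flat morphism $\PP\to U$, along which cycles can be pulled back.

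\begin{lemma}\label{lem:threefold}
Let $V$ be the fibre of $\cV$ over an $\Omega$-point of $\PP$. Then $V$ has isolated singularities. Let $\wt V\to V$ be a resolution, an isomorphism over the smooth locus, whose exceptional locus is a union of smooth divisors $E_\alpha$. Then $\wt V$ is rationally connected. The quotient $P$ of $H_*(\wt V)$ by the classes $h^i$ and the images of the $H_*(E_\alpha)$ is concentrated in degree three, and $\dim P\le2e$.
\end{lemma}

\begin{proof}
This is clear if $e=0$, so let $e>0$. The threefold $V$ is a complete intersection in $G$ and contains $S_\Omega$ as a smooth ample Cartier divisor. So $V$ is normal and Gorenstein, its singularities are isolated, and $-K_V=h$.

By Ishii \cite{Ish}, such a threefold either has rational singularities or is a projective cone over a K3 or abelian surface. The rulings of such a cone have anticanonical degree one. This is impossible for $g=5$, where $h$ is divisible by two. For $g\ge7$ the rulings would be lines, and $V$ would be the ordinary cone over $S_\Omega\subset\PP^g$. As this surface is not a complete intersection, $V$ would not be a local complete intersection at the vertex. Thus $V$ has rational, hence canonical, singularities, and $\wt V$ is rationally connected by \cite{Zha}. In particular $H_1(\wt V)=H_5(\wt V)=0$, and $H_4(\wt V)$ is spanned by divisors.

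The kernel of $H_*(\wt V)\to H_*(V)$ comes from the homology of $\bigcup E_\alpha$, and hence from the $H_*(E_\alpha)$ by \cite[Proposition 8.2.7]{Del}. It remains to bound the image. The Milnor fibres of $V$ are bouquets of $3$-spheres. So for a nearby smooth fibre $V_t$, the map $H_i(V_t)\to H_i(V)$ is surjective for $i\le3$. Hence $H_2(V)=\QQ h^2$ and $b_3(V)\le2e$. Finally, $V\setminus S_\Omega$ is an affine threefold, so the Gysin map $H_4(V)\to H_2(S_\Omega)$ is injective. It sends divisors into $\QQ L$. Therefore the image of $H_4(\wt V)$ in $H_4(V)$ is $\QQ h$.
\end{proof}

In the next statement, exterior products are taken over $U$, and $\Delta_\cV$ is the relative diagonal.

\begin{proposition}\label{prop:lefschetz}
Let $\cT$ be a $U$-scheme of finite type, and let $a\ge1$ and $p\ge e+a$. For every $\delta\in\CH_*(\cT\times_U\cV^p)$, there are classes $\gamma_i$ on $\cT\times_U\cV^{p-1}$ and $\gamma$ on $\cT\times_U\cV^{p-2a}$ such that
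\begin{equation}\label{eq:lefschetz}
\eps_p\delta=\eps_p\Bigl(\sum_{i=0}^3\gamma_i\times h^i+\gamma\times\Delta_\cV^{\times a}\Bigr)
\end{equation}
after pull-back along $\PP\to U$. The last term is omitted if $2a>p$.
\end{proposition}

\begin{proof}
We first prove the formula on a single fibre $T\times V^p$, with $V$ as in Lemma \ref{lem:threefold}. Consider the morphism of Chow motives
\[
 f:\Bigl(\mathbf 1^{\oplus4}\oplus\bigoplus_\alpha\fh(E_\alpha)\Bigr)\otimes\fh(\wt V^{p-1})\ \oplus\ \fh(\wt V^{p-2a})\longrightarrow\Sym^p\fh(\wt V),
\]
with Tate twists suppressed. It is given by exterior product with the $h^i$, with classes from the $E_\alpha$, and with $\Delta_{\wt V}^{\times a}$, followed by $\eps_p$.

In homology, the cokernel of the first summand is $\bigwedge^pP$, because $P$ has odd degree. The diagonal induces an element $\theta\in\bigwedge^2P$. It is nondegenerate, since $P^\vee$ is a Hodge substructure of $H^3(\wt V)$ and the intersection form polarizes $H^3(\wt V)$. As $p\ge\frac12\dim P+a$, we have $\bigwedge^pP=\theta^a\wedge\bigwedge^{p-2a}P$. So $f$ is surjective in homology.

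Since $\wt V$ is a rationally connected threefold, $\fh(\wt V)$ is a sum of Lefschetz motives and a twist of $\fh^1$ of an abelian variety \cite{GG}. Homological and numerical equivalence agree on products of surfaces and abelian varieties. By Jannsen's semisimplicity theorem \cite{Jan}, there is thus a morphism $f'$ such that $f\circ f'$ is homologous to the identity. The target of $f$ is finite-dimensional, so $f\circ f'$ is invertible by Kimura's nilpotence theorem \cite{Kim}. Hence $f$ is split surjective, and it stays surjective on Chow groups after taking the product with $T$.

Now push forward along the surjection $T\times\wt V^p\to T\times V^p$. The $E_\alpha$ are contracted to points, and $\CH_0(V)=\QQ h^3$. This gives \eqref{eq:lefschetz} on $T\times V^p$.

In general, suppose that $\delta$ is supported over an irreducible closed set $R\subset U$ with generic point $u$. We argue by induction on $\dim R$. If $u$ is not in the image of $\PP$, then by flatness no point of $R$ is, and $\delta$ pulls back to zero. Otherwise \eqref{eq:lefschetz} holds on a geometric fibre over $u$. By specialization and a trace argument, it holds on the fibre over $u$ itself. Take the closures of the classes $\gamma_i$ and $\gamma$. The difference of the two sides is then supported over a proper closed subset of $R$, and the induction hypothesis applies to it.
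\end{proof}

\section{A vanishing result for the generic K3 surface}\label{sec:vanishing}

We keep the notation of Section \ref{sec:fano}. The main result here is Proposition \ref{prop:vanishing}. We begin with a version that has parameters.

\begin{proposition}\label{prop:parameters}
Let $\cY\to U$ be a projective morphism, and put $Y=\cY\times_U\PP$. Assume \eqref{eq:range}, let $b\ge0$, and suppose that
\begin{enumerate}
\item[(a)] $m+b>e$, or
\item[(b)] $g=7$, $s\ge4$ and $b\ge4$.
\end{enumerate}
Then $\zeta^b\eps_m\tau^{\otimes s}\beta$ is reducible for every $\beta\in\CH_*(Y\times S^s)$.
\end{proposition}

\begin{proof}
The product $\PP\times S$ is a Cartier divisor in $\cV_\PP=\cV\times_U\PP$, and its normal bundle has class $h-\zeta$. Pulling back to $\PP$ and restricting to this divisor in each factor defines
\[
r:\CH_*(\cY\times_U\cV^s)\longrightarrow\CH_*(Y\times S^s).
\]
We use the same letter for any number of factors. By \eqref{eq:BV},
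\begin{equation}\label{eq:restrict}
\tau\, r(h^i)=0,\qquad \tau^{\otimes2}r(\Delta_\cV)=\tau^{\otimes 2}\Delta_{S*}(h-\zeta)=-\zeta\,\tau.
\end{equation}
These formulas are compatible with exterior products.

\emph{Step 1: reduction to the image of $r$.} Let $\mathcal Q\subset\cY\times_U\cV^s$ be the open set where the evaluation map $\Gamma/A'\to\bigoplus_iM|_{x_i}$ is surjective, and let $\mathcal K$ be its kernel. The projective bundle of lines in $\mathcal K$ parametrizes the spaces $A\supset A'$ of dimension $e+1$ that vanish at $x_1,\dots,x_s$. Its tautological line bundle is $A/A'$, and its generic fibre over $\Gr(e+1,\Gamma)$ is $Y\times(S^s\setminus W)$.

By the projective bundle formula and localization, $\CH_*(Y\times S^s)$ is therefore spanned by the classes $\zeta^ir(\delta)$ and the classes supported on $Y\times W$. Proposition \ref{prop:dependent} handles the latter. Multiplication by $\zeta$ preserves reducibility, so we may assume that $\beta=r(\delta)$.

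\emph{Step 2: case \textup{(a)}.} Put $\beta_0=\eps_m\tau^{\otimes s}r(\delta)$. Apply Proposition \ref{prop:lefschetz} to the class $\delta\times\Delta_\cV^{\times b}$, with
\[
\cT=\cY\times_U\cV^k,\qquad p=m+2b,\qquad a=b+1.
\]
The condition $p\ge e+a$ is exactly (a). Now apply $\tau^{\otimes(s+2b)}r$ to \eqref{eq:lefschetz}. By \eqref{eq:restrict}, we obtain
\[
\sL^b(\zeta^b\beta_0)=\sL^{b+1}\beta_1,
\]
where $\sL$ is taken with parameter space $Y\times S^k$. Here $\beta_1\in\CH(Y,\ft^{s-2})$ is symmetric in its last $m-2$ factors, and the right side is zero if $m=1$. Lemma \ref{lem:cancel} gives $\zeta^b\beta_0=\sL\beta_1$, which is reducible.

Take in particular $\cY=U$, $b=e$, $m=1$ and $k\le1$, and push forward along $\PP$. This yields
\begin{equation}\label{eq:small}
\CH(\ft)=0,\qquad \CH(\ft^2)=\QQ\tau.
\end{equation}

\emph{Step 3: case \textup{(b)}.} The projective dual $G^*\subset\PP(\Gamma)$ of the spinor tenfold is again a spinor tenfold. So $S^*=G^*\cap\PP(A)$ is a K3 surface of genus $7$ with geometric Picard number one. Denote its classes by $L^*$, $o^*$ and $\tau^*$. Let $\cC\subset\PP\times S^*$ be the family of curves $C=G^*\cap\PP(A')$.

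We use a theorem of Kuznetsov \cite[Theorem 1.2 and Section 6]{Kuz}. There is a coherent sheaf $\cE$ on the incidence divisor in $G\times G^*$ with the following property. Suppose that the sections $V\subset G$ and $C\subset G^*$ defined by $A'$ have dimensions three and one; they need not be smooth. Then $D^b(V)$ is generated by two vector bundles coming from $G$ and by the image of the functor $D^b(C)\to D^b(V)$ whose kernel is the pull-back of $\cE$.

Since $S$ is smooth, $S\times S^*$ lies in the smooth locus of the incidence divisor. Thus $\cE$ restricts to a perfect complex on it. Define the correspondence
\[
\Phi=\tau\circ\ch_2(\cE|_{S\times S^*})
\]
from $S^*$ to $S$. Let $u$ be a curve on a geometric fibre $V$ of $\cV_\PP$. Decompose $[\cO_u]$ by Kuznetsov's theorem, restrict to $S$, and apply Grothendieck--Riemann--Roch. The Chern character on $S^*$ of a complex on $C$ is a multiple of $L^*$ plus a zero-cycle on $C$. The contributions of $L^*$ and of the two bundles are defined over $K$, so $\tau$ kills them by \eqref{eq:small}. Therefore
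\begin{equation}\label{eq:dual}
\tau(u|_S)\in\Phi\bigl(\CH_0(C)\bigr).
\end{equation}

We claim that for every projective $\PP$-scheme $T$,
\begin{equation}\label{eq:claim}
\tau\,r\bigl(\CH_*(T\times_\PP\cV_\PP)\bigr)\subset\Phi\bigl(\CH_*(T\times_\PP\cC)\bigr),
\end{equation}
where $r$ is the restriction to $T\times S$. We argue by induction on $\dim T$. Replacing $T$ by a resolution of a subvariety, we may assume that $T$ is smooth and irreducible, and that our cycle is a subvariety of codimension $c\le3$ dominating $T$.
\begin{itemize}
\item If $c\le1$, then $\tau$ kills its restriction.
\item If $c=2$, apply \eqref{eq:dual} at the geometric generic point of $T$. Take the trace and then the closure of the resulting zero-cycle on $C$, and conclude by Lemma \ref{lem:generic}.
\item If $c=3$, then modulo a multiple of $h^3$ the cycle is supported over a proper closed subset of $T$, because $\CH_0(V)=\QQ h^3$. The induction hypothesis applies.
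\end{itemize}
This proves \eqref{eq:claim}. Applying it to one factor after another, we find
\[
\tau^{\otimes s}r(\delta)=\Phi^{\otimes s}(\gamma)\quad\text{for some }\gamma\in\CH_*(Y\times_\PP\cC^s),
\]
where $\cC^s$ is the fibre power over $\PP$.

Any four distinct points of $S^*$ are linearly independent. Indeed, for a minimal dependent set $Z$ with $|Z|\le4$, Lemma \ref{lem:circuit} with $N=8$ and $k=|Z|$ would give $l<0$. Hence, away from the diagonals of $Y\times_\PP\cC^s$, the sum $\bigoplus_{i=1}^4\cO(-L_i^*)$ is a subbundle of $A'$. The quotient has rank three, so its fourth Chern class vanishes. Since $c(A')=(1+\zeta)^{-1}$, this Chern class equals $\zeta^4$ modulo the $L_i^*$. So $\zeta^4\gamma$ is a sum of classes divisible by some $L_i^*$ and classes supported on diagonals.

By \eqref{eq:small}, $\Phi$ kills $1$, $L^*$ and $o^*$, so $\Phi=\Phi\circ\tau^*$. By \eqref{eq:BV} for $S^*$, the projector $(\tau^*)^{\otimes s}$ kills the classes of the first kind and makes those of the second kind reducible. Finally, $\Phi^{\otimes2}(\tau^*)\in\QQ\tau$ by \eqref{eq:small}. Thus $\zeta^4\tau^{\otimes s}r(\delta)$ is reducible.
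\end{proof}

We now choose $\cY$ so that $Y$ carries additional points of $S$.

\begin{lemma}\label{lem:lines}
Let $0\le j\le e$, with $j\ne1$ if $g=5$. Put $X_j=S^{(2)}$, the symmetric square, if $(g,j)=(5,2)$, and $X_j=S^j$ otherwise. There are a projective morphism $\cY\to U$ and a morphism $y:Y=\cY\times_U\PP\to X_j$ such that the image in $\PP$ of every geometric fibre of $y$ has dimension at least $e-j$.
\end{lemma}

\begin{proof}
For $j=0$ take $\cY=U$. For $j>0$ we use that $S_\Omega$ contains no line, as it has Picard number one.

Let $7\le g\le10$, and let $\cY$ be the $j$-th fibre power of the relative Hilbert scheme of lines of $\cV\to U$. A line in a fibre of $\cV_\PP$ meets the hyperplane section $S$ in one reduced point. This defines $y$. Fix a geometric point $x$ of $S$. The lines of the homogeneous variety $G$ through $x$ form a closed subset of $\PP(T_xG)$ of dimension at least $-K_G\cdot\ell-2=e-1$. None of these lines $\ell$ is tangent to $S$, since it would then lie in $S$. So the linear projection from $\PP(T_xS)$ to $\PP(T_xG/T_xS)=\PP$ is finite on this subset. It sends $\ell$ to the hyperplane $A'\subset A$ of sections vanishing on $\ell$. Hence the threefolds containing a line through $x$ include a hypersurface of $\PP$. Any $j$ hypersurfaces of $\PP$ meet in dimension at least $e-j$.

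For $(g,j)=(5,2)$, let $\cY$ be the relative Hilbert scheme of lines. A line in a fibre of $\cV_\PP$ meets the quadric section $S$ in a scheme of length two, which defines $y$. Conversely, the line spanned by a length two subscheme of $S$ imposes one condition on $A$. So $y$ is surjective.
\end{proof}

\begin{proposition}\label{prop:vanishing}
Assume \eqref{eq:range}, and let $j$ be as in Lemma \ref{lem:lines}. Suppose that $j<m$, or that $g=7$, $j\le3$ and $s\ge4$. Let $\gamma\in\CH(\ft^{j+s})$ be symmetric in its last $m$ factors, and also in its first two if $(g,j)=(5,2)$. Then $\gamma$ is reducible.
\end{proposition}

\begin{proof}
Regard $\gamma$ as a class on $X_j\times S^s$. By Lemma \ref{lem:lines}, every subvariety $R$ of $X_j\times S^s$ is dominated by a subvariety $R'$ of $Y\times S^s$ whose generic fibre has dimension $e-j$ and maps generically finitely to its image in $\PP$. Then $y_*(\zeta^{e-j}[R'])$ is a positive multiple of $[R]$. So $\gamma=y_*(\zeta^{e-j}\beta)$ for some $\beta$, and
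\[
\gamma=\eps_m\tau^{\otimes s}\gamma=y_*\bigl(\zeta^{e-j}\eps_m\tau^{\otimes s}\beta\bigr).
\]
Apply Proposition \ref{prop:parameters} with $b=e-j$, and then apply $\tau$ to the first $j$ factors.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

We continue with the surface $S$ over $K$ of Section \ref{sec:fano}. For a partition $\mu=(\mu_1\ge\mu_2\ge\cdots)$, put $w(\mu)=\sum_ii\mu_i$. Let $\CH(\ft^{|\mu|})_\mu$ be the isotypic component of type $\mu$ for the symmetric group.

\begin{lemma}\label{lem:partitions}
If $w(\mu)\le n_g$ or $|\mu|\le p_g$, then the cycle class map is injective on $\CH(\ft^{|\mu|})_\mu$.
\end{lemma}

\begin{proof}
We first show that for $\mu\ne\emptyset$ every class in $\CH(\ft^{|\mu|})_\mu$ is reducible. The reducible classes form a subrepresentation. The irreducible representation of type $\mu$ is generated by a vector that is symmetric in any prescribed $\mu_1$ factors. So it suffices to find a triple $(j,k,m)$ satisfying the numerical conditions of Proposition \ref{prop:vanishing}, with $j+k+m=|\mu|$ and $m\le\mu_1$. If $(g,j)=(5,2)$, we require $m+2\le\mu_1$.

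Suppose that $|\mu|\le p_g$. If $g=7$ and $|\mu|\ge5$, take $(|\mu|-4,3,1)$. In all other cases take $(0,|\mu|-1,1)$.

Suppose that $w=w(\mu)\le n_g=N+e$, and put $q=|\mu|-\mu_1$. Since $\mu_1\ge\mu_2\ge\mu_3$, we have
\begin{equation}\label{eq:weights}
\mu_1+2q\le w,\qquad 3q\le w,\qquad 4q-2\mu_1\le w.
\end{equation}
In particular $q\le n_g/3<\kappa$. If $\mu_1+2q\le N$, take $(0,q,\mu_1)$. This settles $g=3,4,6,12$, where $e=0$. If $g=5$ and $\mu_1+2q>18$, then $\mu_1\ge7$, and we take $(2,q,\mu_1-2)$.

Let $7\le g\le10$, and note that $N>e$. If $\mu_1>e$, take
\[
m=\min(\mu_1,N),\qquad j=\min(e,|\mu|-m),\qquad k=|\mu|-m-j.
\]
Then $j<m\le N$. If $k>0$, then $j=e$, and $m=\mu_1$ because $|\mu|\le N+e$. In that case $m+2k=\mu_1+2q-2e\le N$.

If $\mu_1\le e$, take
\[
m=\mu_1,\qquad j=\min(q,\mu_1-1),\qquad k=q-j.
\]
Again $j<m\le N$. If $k>0$, then \eqref{eq:weights} gives
\[
m+2k=2q-\mu_1+2\le n_g/2+2.
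\]
This is at most $N$ for $g=8,9,10$. For $g=7$, the inequality $m+2k\le8$ fails only if $2q-\mu_1=7$. As $\mu_1+2q\le15$, this forces $(\mu_1,q)=(1,4)$ or $(3,5)$. For these we take instead $(1,3,1)$ and $(3,2,3)$, respectively. This proves reducibility.

Next we show by induction on $|\mu|$ that $\CH(\ft^{|\mu|})_\mu$ lies in the span of the products $\prod\tau_{ab}$ indexed by perfect matchings of the factors. This is clear for $\mu=\emptyset$. Otherwise write a given class as $\sum\gamma_{ab}\times\tau_{ab}$, and decompose each $\gamma_{ab}$ into isotypic components, of types $\nu$. Now project the sum to type $\mu$. By the branching rule, only the $\nu\subset\mu$ contribute. These satisfy the hypothesis of the lemma, so the induction applies.

Finally, the products $\prod\tau_{ab}$ are linearly independent in cohomology, because $|\mu|\le42$. Indeed, assign distinct vectors of an orthonormal basis of the complex primitive cohomology to the pairs of a given matching. The resulting tensor pairs nontrivially with the product for that matching and with no other.
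\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:range}]
The surface $S$ is obtained from the generic fibre of $\pi$ by a field extension. So it suffices to show that the cycle class map is injective on $\CH^*(S^{[n]})$ and $\CH^*(S^p)$.

The motive of $S^p$ is a sum of Tate twists of the $\ft^{\otimes s}$ with $s\le p$. For $p\le p_g$ we conclude by Lemma \ref{lem:partitions}.

By de Cataldo--Migliorini \cite{dCM}, $\fh(S^{[n]})$ is a sum of Tate twists of the motives $\bigotimes_i\Sym^{b_i}\fh(S)$ with $\sum ib_i=n$. Hence it is a sum of Tate twists of motives
\begin{equation}\label{eq:pieces}
\bigotimes_{i\ge1}\Sym^{a_i}\ft,\qquad\sum_iia_i\le n.
\end{equation}
The Chow group of \eqref{eq:pieces} is the subspace of $\CH(\ft^{\sum a_i})$ fixed by $\prod_i\mathfrak S_{a_i}$. By Young's rule, a type $\mu$ has nonzero fixed vectors only if it dominates the decreasing rearrangement of $(a_i)$. In that case $w(\mu)\le\sum ia_i\le n$. For $n\le n_g$ we conclude again by Lemma \ref{lem:partitions}.
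\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sheaves}]
We refine the argument of B\"ulles \cite{Bul} and \cite[Theorem 1.1]{FLV2} by keeping track of symmetries. Let $X$ be the moduli space on $S$, of dimension $2n=v^2+2$. Choose a Brauer--Severi scheme $\rho:X'\to X$ such that $X'\times S$ carries a universal sheaf $\mathcal U$. Markman's formula \cite[Theorem 1 and Section 3]{Mar}, which holds in the Chow ring (see \cite{MZ}), reads
\[
[X'\times_XX']=c_{2n}\bigl(-R\mathrm{pr}_*R\mathcal Hom(\mathcal U_1,\mathcal U_2)\bigr)\quad\text{on }X'\times X'.
\]
The left side is the correspondence $\rho^*\rho_*$, through which the identity of $\fh(X)$ factors.

Write
\[
\ch(\mathcal U)\sqrt{\mathrm{td}_S}=\alpha_0\times1+\alpha_1\times L+\alpha_2\times o+\sum_{i\ge1}z_i,
\]
where $z_i\in\CH(X',\ft)$ has codimension $i+1$. Let $\langle z_i,z_j\rangle\in\CH^{i+j}(X'\times X')$ be the push-forward of their product on $X'\times X'\times S$. By Grothendieck--Riemann--Roch, the right side of Markman's formula is a combination of terms
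\[
(\alpha\times\alpha')\cdot\prod_l\langle z_{i_l},z_{j_l}\rangle,\qquad\sum_l(i_l+j_l)\le2n.
\]
In each term one of $\sum i_l$ and $\sum j_l$, say the first, is at most $n$. The class $\bigotimes_lz_{i_l}$ is invariant under permutations of equal indices. So the term factors through a twist of \eqref{eq:pieces}, with $a_i=\#\{l:i_l=i\}$. Thus $\fh(X)$ is a direct summand of a sum of such twists, and we conclude as before.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(2) By Theorem \ref{thm:range}, it suffices to show that $\cS_g^{[n]}$ is not rationally connected for $n>n_g$. Ma \cite[Theorems 1.1 and 1.3]{Ma} proved that a smooth projective model of $\cS_g^{n_g+1}$ has a nonzero canonical form $\omega$. Locally over $\cF_g'$, this form is a top form on the base times the product of the relative $2$-forms of the factors. It is therefore invariant under permutations.

For $n>n_g$, add the pull-backs of $\omega$ under the $\binom n{n_g+1}$ projections $\cS_g^n\to\cS_g^{n_g+1}$. The summands involve different sets of factors, so the sum is nonzero. It is an invariant holomorphic form on a smooth projective model of $\cS_g^n$. It descends to a smooth projective model of the quotient by the symmetric group. This quotient is birational to $\cS_g^{[n]}$, which is thus not rationally connected.

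(1) Now $g\ge3$ is arbitrary. For a dense open set $B\subset\cF_g'$, write $\cS_B$ and $X_B$ for the restrictions of $\cS_g'$ and $\cS_g^{[n]}$. We use three results.
\begin{enumerate}
\item[(i)] A class in $\CH^2(\cS_g')$ of degree zero on the fibres vanishes in $H^4(\cS_B)$ for some $B$ (Bergeron--Li \cite[Theorem 1.2.1]{BL}).
\item[(ii)] $\Gr_3^WH^3(\cS_B)=0$ for every $B$ \cite[Lemma 3.1]{Lu}.
\item[(iii)] If $X$ is smooth, quasi-projective and rationally connected, and $\Gr_3^WH^3(X)=0$, then $\CH^2(X)\to H^4(X)$ is injective \cite[Proposition 2.2]{Lu}.
\end{enumerate}
The fibres of $X_B\to B$ have no odd cohomology, so the assertion is clear in codimension at most one. For $n\ge2$ their second cohomology forms the variation $R^2\pi_*\QQ\oplus\QQ(-1)$, and $\QQ(-1)$ is also a summand of $R^2\pi_*\QQ$. The Leray spectral sequences of $\cS_B$ and $X_B$ degenerate, so (ii) gives $\Gr_3^WH^3(X_B)=0$. Thus (iii) applies to $X_B$.

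By \cite{dCM}, the motive of the generic fibre of $X_B\to B$ is the sum of $\ft$, of Lefschetz motives, and of a motive $\mathfrak r$ with cohomology only in degrees at least four. We spread this decomposition out, shrinking $B$ whenever necessary. Let $\alpha\in\CH^2(X_B)$ be homologically trivial on the fibres. Its Lefschetz component is zero. Its $\ft$-component comes from a class of fibre degree zero on $\cS_B$, so it vanishes in $H^4(X_B)$ by (i).

The class of the $\mathfrak r$-component lies in the step of the Leray filtration whose graded pieces are the $H^p(B,R^{4-p})$ with $p\ge1$. The projector onto $\mathfrak r$ fixes this class and kills these graded pieces, so the class is zero. Hence $\alpha$ vanishes in $H^4(X_B)$, and $\alpha=0$ by (iii).
\end{proof}

\end{document}
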